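\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[left=3cm,right=3cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\title[A short proof of Lipschitz regularity]{A short proof of Lipschitz regularity for quasiuniformly convex functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marino and Mosconi that local minimisers of
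\[
\int_\Omega F(Du)\, dx, \qquad \Omega\subseteq \R^N,\quad N\ge 2,
\]
are locally Lipschitz when the convex integrand $F$ has a Hessian with bounded ratio of eigenvalues, together with their $L^\infty$--$L^1$ estimate for $F(Du)$. Both follow from a density bound for a superlevel set of $F(Du)$. Quasiconformal mapping theory is not used, and the estimates rest only on convexity, one integration by parts and the Sobolev inequality in $W^{1,1}$.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview and main result}
Let $\Omega\subseteq\R^N$ be open, let $F:\R^N\to[0,\infty[$ be convex and set
\[
J(u,\mathcal O)=\int_{\mathcal O}F(Du)\,dx.
\]
A \emph{local minimiser} of $J$ in $\Omega$ is a function $u\in W^{1,1}_{\rm loc}(\Omega)$ such that $F(Du)\in L^1_{\rm loc}(\Omega)$ and $J(u,\mathcal O)\le J(u+w,\mathcal O)$ for all open $\mathcal O\Subset\Omega$ and all $w\in W^{1,1}_0(\mathcal O)$. We study the gradient of such functions under the ellipticity condition
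\begin{equation}\label{ell}
\lambda_{\max}(D^2F(z))\le H\,\lambda_{\min}(D^2F(z))\qquad\text{for a.\,e.\ $z\in\R^N$},
\end{equation}
where $1\le H<\infty$. The model case is $F(z)=|z|^p$ with $p>1$. However, \eqref{ell} restricts only the ratio of the eigenvalues, and Kovalev and Maldonado \cite{KoMa} showed that it allows the eigenvalues themselves to vanish, or to blow up, on dense sets. In spite of this, Marino and Mosconi proved the following result \cite[Theorem 1.1]{MM}, of which this paper gives a simpler proof.

\begin{theorem}\label{main}
Let $N\ge2$ and let $F\in C^1(\R^N)\cap W^{2,1}_{\rm loc}(\R^N)$ be a convex function, not identically zero, satisfying \eqref{ell} and
\begin{equation}\label{norm}
F\ge F(0)=0.
\end{equation}
Every local minimiser $u$ of $J$ in $\Omega$ is locally Lipschitz, and for all concentric balls $B_R\subset B_{2R}\subseteq\Omega$
\begin{equation}\label{est}
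\esssup_{B_R}F(Du)\le C\fint_{B_{2R}}F(Du)\,dx,
\end{equation}
where $C$ depends only on $H$ and $N$.
\end{theorem}

\begin{remark}
The case $F\equiv0$, in which \eqref{est} is trivial and every function is a minimiser, is ruled out in \cite{MM} by a standing coercivity assumption. Here coercivity is part of what we prove.
\end{remark}

\subsection{The r\^ole of the stress field}
Suppose that $F$ and $u$ are smooth, so that
\begin{equation}\label{EL}
\Div\,(DF(Du))=0,
\end{equation}
and consider the energy density $v=F(Du)$ and the stress field $V=DF(Du)$. The function $v$ is a subsolution of the linearised equation, but the size of the coefficients $D^2F(Du)$ is not controlled and linear theory does not apply. What \eqref{ell} does control is $DV$, as Guarnotta and Mosconi found in \cite{GM}. Two further ideas come from \cite{MM}: the estimate for $DV$ can be localised to the superlevel sets of $v$, and $V$ must change by a definite amount between two levels of $v$.

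We keep these ideas and change the way they are turned into a bound. In \cite{MM} this is done by a De Giorgi iteration on the Minkowski functionals of the sublevel sets of $F\circ DF^{-1}$, whose properties are derived from quasiconformal distortion estimates. The iteration bounds $v$ in terms of $\|V\|_{L^2}$. A separate Sobolev estimate for $V$ and a rescaling of the integrand then lead to \eqref{est}. None of these steps is needed below.

\subsection{Outline of the proof}
We work at a point where $v$, weighted by the $N$-th power of the distance from the boundary, is largest. After scaling, $v(0)=1$ and $v\le2^N$ in $B_1$, and \eqref{est} reduces to a lower bound on the measure of $\{v>1/2\}$. The gain is that $V$ is now bounded, say by $\sigma$, so that only measures of sets have to be estimated. We use the single family
\[
E_t=\{x:\ |x|<t,\ v(x)>1-t\}.
\]
An integration by parts bounds the integral of $|DV|/\sigma$ over $E_{t/2}$ by $C\,|E_t|/t$. We then apply the Sobolev inequality to the distance from the complement of $E_{t/2}$, measured in the metric
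\[
d(x,y)=|x-y|+|V(x)-V(y)|/\sigma.
\]
The gradient of this function is automatically at most $1+|DV|/\sigma$, so no information on the shape of the level sets is required. The outcome is
\[
|E_{t/4}|^{1-1/N}\le C\,t^{-\beta-1}\,|E_t|,
\]
which gives the lower bound at once. The exponent $\beta$ comes from a H\"older estimate for $F$ in terms of $DF$, which we prove by following $F$ along a logarithmic spiral.

Apart from basic facts on Sobolev spaces, the only result we quote is the classical solvability of smooth Dirichlet problems in a ball, stated in Section \ref{sec3}. It is used qualitatively, to justify differentiating the equation.

\subsection{Related results}
When the eigenvalues of $D^2F(z)$ are comparable to a function of $|z|$ of Orlicz type, minimisers are $C^{1,\alpha}$ by the work of Lieberman \cite{L}; see \cite{A} for a recent treatment. In the plane, $C^{1,\alpha}$ regularity holds under \eqref{ell} alone \cite[Chapter 16]{AIM}. For $N\ge3$ we know of no proof of Theorem \ref{main} other than that of \cite{MM}.

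Several of our ingredients have earlier sources. The content of Section \ref{sec2} is known: it follows from the study of round sections in \cite{KoMa} and from Kovalev's theorem that non-constant $\delta$-monotone maps are quasisymmetric \cite[Theorem 6]{K}. We prove directly the small part of this theory that we need. The approximation in Section \ref{sec3} is a reduced form of the one in \cite{GM,MM}, and Lemma \ref{bochner} is also taken from these papers. The density bound is in the tradition of De Giorgi \cite{DG}. Passing from such a bound to a supremum estimate through a weighted maximum point is a standard device, familiar from \cite{KS,S}.

\subsection{Structure of the paper}
Section \ref{sec2} deals with the integrand and Section \ref{sec3} with the approximation by smooth problems. The density bound is proved in Section \ref{sec4}, and Theorem \ref{main} is deduced from it in Section \ref{sec5}.

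\medskip
\noindent{\bf Notations.} Throughout, $N\ge2$, and $C$ denotes a positive constant that depends only on $H$ and $N$ and may change from line to line. We write $(\cdot,\cdot)$ for the scalar product, $|M|$ for the Frobenius norm of a matrix and $|E|$ for the Lebesgue measure of a set. For a vector field, $(DV)_{ij}=\partial_jV^i$. By $\varphi_\eps$ we denote a standard even, non-negative mollifier supported in the ball of radius $\eps$.

\section{Quasiuniformly convex integrands}\label{sec2}

\begin{definition}
A convex, non-affine function $F\in C^1(\R^N)\cap W^{2,1}_{\rm loc}(\R^N)$ satisfying \eqref{ell} is called \emph{$H$-quasiuniformly convex}, or $H$-q.\,u.\,c.
\end{definition}

The integrand in Theorem \ref{main} is of this kind. The symmetric matrices $M\ge0$ with $\lambda_{\max}(M)\le H\lambda_{\min}(M)$ form a closed convex cone $\mathcal C_H$, since they are described by the linear inequalities $0\le(M\xi,\xi)\le H(M\eta,\eta)$ for $|\xi|=|\eta|=1$. Hence, if $F$ is $H$-q.\,u.\,c., the Hessian of $F*\varphi_\eps$ lies in $\mathcal C_H$ everywhere, and so does its average over any segment $[a,b]$. Every $M\in\mathcal C_H$ satisfies $|M\xi|\,|\xi|\le H(M\xi,\xi)$. Applying this to the average, with $\xi=b-a$, and letting $\eps\downarrow0$, we obtain
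\begin{equation}\label{mon}
|DF(b)-DF(a)|\,|b-a|\le H\,\big(DF(b)-DF(a),\,b-a\big)\qquad\forall\,a,b\in\R^N.
\end{equation}
For $a\in\R^N$ and $r>0$ set
\[
F_a(z)=F(z)-F(a)-(DF(a),z-a),\qquad \omega_a(r)=\max_{|z-a|\le r}|DF(z)-DF(a)|.
\]
The function $F_a$ is convex and non-negative, it vanishes at $a$, and $DF_a=DF-DF(a)$.

\begin{lemma}\label{spiral}
Let $F$ be $H$-q.\,u.\,c. There is $\beta=\beta(H)>1$ such that, whenever $0<|b-a|\le r$,
\begin{equation}\label{qs}
\left(\frac{|b-a|}{r}\right)^{\beta}\omega_a(r)\le C\,\frac{F_a(b)}{|b-a|}\le C\,|DF(b)-DF(a)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=|b-a|$ and $\kappa=e^{-\pi H}/2$. We first show that
\begin{equation}\label{round}
F_a(z)\le F_a(b)\qquad\text{if }|z-a|\le2\kappa s.
\end{equation}
By a translation we may take $a=0$. Since $N\ge2$, there are orthonormal vectors $e_1,e_2$ and $\tau\in[0,\pi]$ such that $b=s\,e_1$ and $z=|z|(e_1\cos\tau+e_2\sin\tau)$. The spiral $\gamma(t)=s\,e^{-Ht}(e_1\cos t+e_2\sin t)$ satisfies $|\gamma'+H\gamma|=|\gamma|$, so \eqref{mon} gives
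\[
\frac{d}{dt}F_0(\gamma)\le|DF_0(\gamma)|\,|\gamma|-H\,(DF_0(\gamma),\gamma)\le0.
\]
As $z$ lies on the segment $[0,\gamma(\tau)]$, we get $F_0(z)\le F_0(\gamma(\tau))\le F_0(b)$, which is \eqref{round}.

If $|z-a|\le\kappa s$ and $|e|=1$, convexity and \eqref{round} yield
\[
\kappa s\,(DF_a(z),e)\le F_a(z+\kappa s\,e)-F_a(z)\le F_a(b)\le(DF_a(b),b-a).
\]
Therefore, for all $a\ne b$,
\begin{equation}\label{small}
\kappa\,\omega_a(\kappa|b-a|)\le\frac{F_a(b)}{|b-a|}\le|DF(b)-DF(a)|.
\end{equation}

It remains to see that $\omega_a$ is doubling. Given $\ell>0$ and $0<|z-a|\le(1+\kappa)\ell$, let $y=a+(z-a)/(1+\kappa)$. Then $|y-a|\le\ell$ and $|z-y|=\kappa|y-a|$, so \eqref{small}, with $(y,a)$ in place of $(a,b)$, gives $|DF(z)-DF(y)|\le|DF(y)-DF(a)|/\kappa$. By the triangle inequality,
\[
\omega_a((1+\kappa)\ell)\le(1+1/\kappa)\,\omega_a(\ell).
\]
Define $\beta>1$ by $(1+\kappa)^\beta=1+1/\kappa$. Since $\omega_a$ is non-decreasing, it follows that $\omega_a(r)\le C(r/\ell)^\beta\omega_a(\ell)$ for $0<\ell\le r$. Choosing $\ell=\kappa s$ and using \eqref{small} proves \eqref{qs}.
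\end{proof}

\begin{proposition}\label{prop}
Let $F\ge0$ be an $H$-q.\,u.\,c.\ function that attains its minimum.
\begin{enumerate}
\item $F$ is strictly convex, and there are $p>1$ and $C_F>0$ such that $|z|^p\le C_F(1+F(z))$ for all $z\in\R^N$.
\item Let $L>\min F$, $K=\{F\le L\}$ and $\sigma=\max_K|DF|$. Then $0<\sigma<\infty$ and
\begin{equation}\label{holder}
\left(\frac{|F(b)-F(a)|}{L}\right)^\beta\le C\,\frac{|DF(b)-DF(a)|}{\sigma}\qquad\forall\,a,b\in K.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We translate the variable and subtract $\min F$ from both $F$ and $L$, which only strengthens the claims. Thus we may assume \eqref{norm}, so that $DF(0)=0$ and $F_0=F$.

(1) Since $F$ is not affine, $\omega_a(r)>0$ for large $r$. By \eqref{qs}, $F_a(b)>0$ for $b\ne a$, i.\,e.\ $F$ is strictly convex. For $z\ne0$, we use $F(z)\le(DF(z),z)$ and \eqref{qs} with $a=z$, $b=2z$, $r=|z|$ to get
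\[
F(z)\le|z|\,\omega_z(|z|)\le C\,F_z(2z)\le C\,\big(F(2z)-2F(z)\big).
\]
Hence $F(2z)\ge2^pF(z)$ for some $p>1$, and so $F(z)\ge(|z|/2)^p\min_{|e|=1}F(e)$ for $|z|\ge1$. This minimum is positive by strict convexity.

(2) By (1), $K$ is a compact convex neighbourhood of $0$ and $0<\sigma<\infty$. Let $r=\max_K|z|$. Applying \eqref{qs} to the origin and to a point of $K$ of norm $r$ gives $\sigma\le\omega_0(r)\le CL/r$. Thus, for distinct $a,b\in K$,
\[
|F(b)-F(a)|\le\sigma\,|b-a|\le CL\,\frac{|b-a|}{2r}.
\]
Moreover $\sigma\le2\,\omega_a(2r)$, because $K\subseteq\overline{B_{2r}(a)}$ and $DF$ vanishes at a point of $K$. Now \eqref{holder} follows from \eqref{qs} with radius $2r$.
\end{proof}

\section{A regularising procedure}\label{sec3}

We recall a classical existence theorem. \emph{Let $B$ be a ball, let $\psi\in C^\infty(\overline B)$, and let $G\in C^\infty(\R^N)$ have positive definite Hessian at every point. Then the equation $\Div\,(DG(Du))=0$ has a solution $u\in C^2(\overline B)\cap C^\infty(B)$ with $u=\psi$ on $\partial B$.} See \cite[Theorems 11.5 and 6.17]{GT}; the bounded slope condition required there holds for all smooth data on a ball. By convexity, $u$ minimises $\int_BG(Dw)\,dx$ among the functions $w\in C^1(\overline B)$ with the same boundary values.

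\begin{lemma}\label{approx}
Let $F$ and $u$ be as in Theorem \ref{main}, let $p$ be as in Proposition \ref{prop}, and let $B\Subset\Omega$ be a ball. There are smooth $H$-q.\,u.\,c.\ functions $F_n\ge F$ and solutions $u_n\in C^2(\overline B)\cap C^\infty(B)$ of $\Div\,(DF_n(Du_n))=0$ such that
\begin{equation}\label{conv}
\limsup_n\int_BF_n(Du_n)\,dx\le J(u,B),\qquad Du_n\rightharpoonup Du\quad\text{in }L^p(B).
\end{equation}
\end{lemma}

\begin{proof}
For large $n$ let $\psi_n=u*\varphi_{1/n}\in C^\infty(\overline B)$. Since $Du\in L^p_{\rm loc}(\Omega)$, we have $D\psi_n\to Du$ in $L^p(B)$. Jensen's inequality gives $F(D\psi_n)\le F(Du)*\varphi_{1/n}$, hence $\limsup_nJ(\psi_n,B)\le J(u,B)$.

The functions $F*\varphi_\eps+\eps|z|^2$ are smooth and $H$-q.\,u.\,c., with positive definite Hessian. They lie above $F$, again by Jensen's inequality, and converge to $F$ locally uniformly as $\eps\downarrow0$. Since $D\psi_n$ is bounded on $B$, we can choose one of them, $F_n$, such that
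\[
\int_BF_n(D\psi_n)\,dx\le J(\psi_n,B)+1/n.
\]
Let $u_n$ be the solution corresponding to $G=F_n$ and $\psi=\psi_n$. Its minimality gives the first assertion in \eqref{conv}.

As $F_n\ge F$, Proposition \ref{prop}-(1) shows that $u_n-\psi_n$ is bounded in $W^{1,p}_0(B)$. Along a subsequence it converges weakly to some $w\in W^{1,p}_0(B)$. Then $Du_n\rightharpoonup Du+Dw$, and $J(u+w,B)\le J(u,B)$ by lower semicontinuity. If $w\ne0$, strict convexity gives $J(u+w/2,B)<J(u,B)$, against the minimality of $u$. Hence $w=0$.
\end{proof}

\section{A density estimate}\label{sec4}

In this section balls are centred at the origin, $F\ge0$ is a smooth $H$-q.\,u.\,c.\ function attaining its minimum, and $u$ is a smooth solution of \eqref{EL} in a neighbourhood of $\overline{B_1}$. We set
\[
v=F(Du),\qquad V=DF(Du),\qquad W=DV\,V.
\]

\begin{lemma}\label{bochner}
We have $|DV|^2\le H\Div W$ and $(W,Dv)\ge0$.
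\end{lemma}

\begin{proof}
Let $A=D^2F(Du)$ and $S=D^2u$, so that $DV=AS$ and $Dv=SV$. Then $W=A\,Dv$, which gives the second inequality. Since $\Div V=0$, we have $\Div W=\Tr\,(DV\,DV)$. In an orthonormal basis in which $A={\rm diag}(\lambda_1,\dots,\lambda_N)$, condition \eqref{ell} gives
\[
|DV|^2=\sum_{i,j}\lambda_i^2\,S_{ij}^2\le H\sum_{i,j}\lambda_i\,\lambda_j\,S_{ij}^2=H\Tr\,(ASAS).\qedhere
\]
\end{proof}

\begin{proposition}\label{density}
If $v(0)=1$ and $v\le2^N$ in $\overline{B_1}$, then $|B_1\cap\{v>1/2\}|\ge1/C$.
\end{proposition}

\begin{proof}
Let $\sigma$ be as in Proposition \ref{prop}-(2) with $L=2^N$, so that $|V|\le\sigma$ in $\overline{B_1}$. Define the Lipschitz function $\rho:\overline{B_1}\to[0,1]$ and, for $0<t\le1/2$, the sets $E_t$ by
\[
\rho(x)=\max\{|x|,\,1-v(x)\},\qquad E_t=\{\rho<t\}=B_t\cap\{v>1-t\}.
\]

\emph{Step 1: a Caccioppoli inequality.} The function $\zeta=(t-\rho)_+$ is Lipschitz and compactly supported in $B_1$. At almost every point of $E_t$, either $D\zeta=Dv$ or $|D\zeta|=1$. In both cases $-(W,D\zeta)\le|W|\le\sigma|DV|$, in the first one because $(W,Dv)\ge0$. Hence Lemma \ref{bochner} and an integration by parts give
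\[
\int_{E_t}\zeta^2\,|DV|^2\,dx\le-2H\int_{E_t}\zeta\,(W,D\zeta)\,dx\le2H\sigma\int_{E_t}\zeta\,|DV|\,dx.
\]
By the Cauchy--Schwarz inequality, the last integral is therefore at most $2H\sigma|E_t|$. Since $\zeta\ge t/2$ on $E_{t/2}$,
\begin{equation}\label{cac}
\int_{E_{t/2}}\frac{|DV|}{\sigma}\,dx\le\frac{4H}{t}\,|E_t|.
\end{equation}

\emph{Step 2: a distance function.} Consider on $\overline{B_1}$ the metric $d(x,y)=|x-y|+|V(x)-V(y)|/\sigma$. The number $|\rho(x)-\rho(y)|$ is at most $1$ and at most $\max\{|x-y|,|v(x)-v(y)|\}$. As $\beta>1$, estimate \eqref{holder} yields
\begin{equation}\label{rho}
|\rho(x)-\rho(y)|^\beta\le\max\big\{|x-y|,\,|v(x)-v(y)|^\beta\big\}\le C\,d(x,y).
\end{equation}
Let
\[
f(x)=\inf\big\{d(x,y):\ y\in\overline{B_1}\setminus E_{t/2}\big\}.
\]
Since $|f(x)-f(y)|\le d(x,y)$, the function $f$ is Lipschitz and $|Df|\le1+|DV|/\sigma$ a.\,e. It vanishes outside $E_{t/2}$, and $f\ge t^\beta/C$ on $E_{t/4}$ by \eqref{rho}. The Sobolev inequality and \eqref{cac} now give
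\begin{equation}\label{rec}
t^\beta\,|E_{t/4}|^{1-\frac1N}\le C\,\|f\|_{L^{N/(N-1)}(B_1)}\le C\int_{E_{t/2}}|Df|\,dx\le\frac{C}{t}\,|E_t|.
\end{equation}

\emph{Step 3: the lower bound.} Set
\[
q=N(\beta+1),\qquad \mu=\inf_{0<t\le1/2}t^{-q}\,|E_t|.
\]
If $\Lambda\ge1$ is a Lipschitz constant for $\rho$, then $E_t\supseteq B_{t/\Lambda}$, because $\rho(0)=0$. As $q>N$, this shows that $\mu>0$. We insert $|E_{t/4}|\ge\mu\,(t/4)^q$ into \eqref{rec} and use $q(1-1/N)+\beta+1=q$ to obtain
\[
\mu^{1-\frac1N}\le C\,t^{-q}\,|E_t|\qquad\forall\,t\in\,]0,1/2].
\]
Taking the infimum over $t$ gives $\mu^{1-1/N}\le C\mu$, that is, $\mu\ge C^{-N}$. The claim follows, since $E_{1/2}\subseteq\{v>1/2\}$ and $|E_{1/2}|\ge2^{-q}\mu$.
\end{proof}

\section{Proof of the main result}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B_{2R}\subseteq\Omega$, let $B=B_{3R/2}$ be the concentric ball, and set $\delta(x)={\rm dist}(x,\partial B)$. Take $F_n$ and $u_n$ from Lemma \ref{approx} and let $v_n=F_n(Du_n)$. Each $F_n$ is non-negative and attains its minimum, since $F_n\ge F$ and $F$ is coercive. We claim that
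\begin{equation}\label{weighted}
\max_{\overline B}\,\delta^N v_n\le C\int_Bv_n\,dx.
\end{equation}
We may suppose that the maximum is positive. Let it be attained at $x_0\in B$, and set $r=\delta(x_0)/2$ and $m=v_n(x_0)$. On $\overline{B_r(x_0)}$ we have $\delta\ge r$, hence $v_n\le2^Nm$. Proposition \ref{density} thus applies to the integrand $F_n/m$ and the solution $x\mapsto u_n(x_0+rx)/r$, and gives $|B\cap\{v_n>m/2\}|\ge r^N/C$. Therefore $\int_Bv_n\,dx\ge m\,r^N/C$. This is \eqref{weighted}, whose left-hand side equals $(2r)^Nm$.

On $B_R$ we have $\delta\ge R/2$, so that
\[
F(Du_n)\le v_n\le\frac{C}{R^N}\int_BF_n(Du_n)\,dx\qquad\text{in }B_R.
\]
With the same constant, fix any $M>C\,R^{-N}J(u,B)$. By \eqref{conv}, for large $n$ the field $Du_n$ belongs to
\[
\big\{\Phi\in L^p(B;\R^N):\ F(\Phi)\le M\ \text{a.\,e.\ in }B_R\big\}.
\]
This set is convex and closed, hence weakly closed, so it contains $Du$. Since $J(u,B)\le J(u,B_{2R})$, this proves \eqref{est}. Finally, \eqref{est} and Proposition \ref{prop}-(1) give $Du\in L^\infty_{\rm loc}(\Omega)$, so $u$ is locally Lipschitz.
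\end{proof}

\end{document}
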